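\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\begin{document}

\title[Projective structures on turbulent foliations]{Transversely projective structures on turbulent foliations via a single fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fazoli, Melo and Pereira determined which smooth turbulent foliations on compact K\"ahler surfaces carry a regular transversely projective structure. Their proof goes through a study of the multiple and invariant fibers of the elliptic fibration. We give a short proof, valid on every compact complex surface, which reads the structure off one transverse fiber.
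\end{abstract}

\maketitle

\section{Introduction}

In \cite{BD}, Biswas and Dumitrescu discovered that the turbulent foliations of Ghys \cite{Ghys} need not be transversely projective. Fazoli, Melo and Pereira then went through Brunella's list \cite{Brunella} of smooth foliations on compact surfaces and found the exact criterion. By \cite[Theorem 4.4]{FMP}, a smooth turbulent foliation with an invariant fiber on a compact K\"ahler surface is transversely projective precisely when, on a finite \'etale covering, it is defined by a closed meromorphic $1$-form having either double poles and no residues, or simple poles and residues $\pm\lambda$. The aim of this note is to give a simpler proof of this theorem.

The argument in \cite{FMP}, the only one we know of, first builds a closed $1$-form out of local models for the invariant and multiple fibers, and then compares it with the projective structure. The comparison requires a covering which removes the multiple fibers. That covering comes from \cite[Theorem 3.4]{FMP}, which in turn rests on the Lefschetz fixed point formula, Deligne's invariant subspace theorem, and the uniformization of K\"ahler surfaces with split tangent bundle.

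Here the projective structure itself supplies the $1$-form. Along a transverse elliptic fiber, the developing map is $z$ or $e^{cz}$. The monodromy of this fiber is a normal subgroup of the whole monodromy group, and so the latter preserves $du$ or $du/u$ up to roots of unity. The special fibers play no role in this reasoning, and neither does the K\"ahler hypothesis. For the converse, an elementary remark about compact leaves replaces the uniqueness theorem for transversely projective structures used in \cite{FMP}. The outcome is Theorem \ref{T:main}, proved in Sections \ref{S:projective} and \ref{S:turbulent}.

The last two sections are complements, not needed for Theorem \ref{T:main}. Section \ref{S:Hopf} recovers the criterion for Hopf surfaces \cite[Proposition 5.1]{FMP}, and Section \ref{S:fibrations} contains a short topological proof of \cite[Theorem 3.4]{FMP}. We do not revisit the other results of that paper.

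Several ingredients are borrowed. The two model forms, and the use of $\int\omega$ and $\exp\int\omega$ as charts in the converse, are taken from \cite{FMP}. The description of the projective structures on an elliptic curve is classical, see \cite[\S 9]{Gunning} or \cite[Examples 1.6 and 1.7]{LM}; we repeat its proof. Exploiting the normality of the fundamental group of a general fiber is a standard device in the study of local systems on fibered varieties.

\section{Transversely projective foliations}\label{S:projective}

\subsection{Distinguished first integrals}
Manifolds and coverings are connected, and foliations are holomorphic, smooth and of codimension one. A non-zero meromorphic $1$-form \emph{defines} a foliation $\F$ if it annihilates $T_{\F}$.

\begin{dfn}\label{D:projective}
A foliation $\F$ on a complex manifold $X$ is \emph{transversely projective} if $X$ is covered by the domains of holomorphic submersions $u_i:U_i\to\Pj^1$, with $\ker du_i=T_{\F}$, any two of which differ locally by an element of $\Aut(\Pj^1)$.
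\end{dfn}

\subsection{Developing map and monodromy}
Let $\widetilde X$ be the universal covering of $X$, with $\pi_1(X)$ acting by deck transformations. Analytic continuation of one of the $u_i$ gives a submersion $D:\widetilde X\to\Pj^1$ defining the pull-back of $\F$, and a homomorphism $\rho:\pi_1(X)\to\Aut(\Pj^1)$, such that
\begin{equation}\label{E:equivariance}
   D\circ\gamma=\rho(\gamma)\circ D \qquad\text{for all } \gamma\in\pi_1(X).
\end{equation}
These are the developing map and the monodromy. We are free to compose $D$ with a M\"obius transformation, conjugating $\rho$ accordingly. The affine coordinate of $\Pj^1$ is denoted by $u$.

\subsection{Closed meromorphic $1$-forms}
We name the two types of forms which appear in \cite[Theorem 4.4]{FMP}.

\begin{dfn}\label{D:types}
A closed meromorphic $1$-form $\omega$ is
\begin{enumerate}
\item \emph{additive} if its residues vanish and its polar divisor is $2\sum C_i$, with the $C_i$ smooth, irreducible and pairwise disjoint;
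\item \emph{multiplicative} if it is logarithmic and, for some $\lambda\in\C^*$, all its residues belong to $\{\lambda,-\lambda\}$.
\end{enumerate}
A closed form without poles is counted as additive.
\end{dfn}

On $\Pj^1$, the form $du$ is additive and $du/u$ is multiplicative. Both properties are preserved under pull-back by submersions.

We say that \emph{the general leaf of $\F$ is non-compact} if the union of the compact leaves has empty interior. This property passes to finite \'etale coverings.

\begin{lemma}\label{L:poles}
Let $\F$ be a foliation with non-compact general leaf on a compact complex manifold. If a closed meromorphic $1$-form $\omega$ defines $\F$, then $\omega$ has no zeros and its polar set is the union of the compact leaves.
\end{lemma}

\begin{proof}
In a foliation chart with transverse coordinate $t$ we have $\omega=h\,dt$, and $d\omega=0$ means that $h$ depends only on $t$. So the set of zeros and poles of $\omega$ is compact and is locally a finite union of plaques. It is therefore a union of compact leaves, and it suffices to show that $\omega$ has a pole along every compact leaf $L$.

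Suppose it does not. Then $\omega$ is holomorphic on a tubular neighborhood of $L$. It has no periods there, because it restricts to zero on $L$. Write $\omega=dg$ with $g|_L=0$. Locally $g$ is a non-constant function of $t$, so $L$ has a compact neighborhood $K$ in which $g$ vanishes only on $L$. For $|c|<\min_{\partial K}|g|$, the set $K\cap g^{-1}(c)$ is compact, misses $\partial K$, and is locally a finite union of plaques. Hence it is a union of compact leaves. These sets fill a neighborhood of $L$, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{P:sufficient}
Let $\F$ be a foliation with non-compact general leaf on a compact complex manifold $X$. If its pull-back to a finite \'etale covering $Y$ is defined by an additive or a multiplicative form $\omega$, then $\F$ is transversely projective.
\end{prop}

\begin{proof}
We may assume that $Y\to X$ is Galois and, in the multiplicative case, that $\omega$ has a pole and $\lambda=1$. Let $\gamma$ be a deck transformation. All the poles of $\omega$ have the same order, so Lemma \ref{L:poles} shows that $\gamma^*\omega$ and $\omega$ have the same divisor. Their ratio is holomorphic on $Y$, hence constant. In the multiplicative case, comparing residues shows that this constant is $\pm1$.

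By means of local sections of $Y\to X$, transport $\omega$ to small foliation charts of $X$, and there put
\[
   u=\int\omega \quad\text{(additive case)},\qquad
   u=\exp\int\omega \quad\text{(multiplicative case)}.
\]
Away from the poles, $u$ is a submersion because $\omega$ has no zeros. Near a pole $\{t=0\}$, it is a unit times $t^{-1}$ in the first case, and a unit times $t^{\pm1}$ in the second. Thus $u$ is always a submersion to $\Pj^1$ defining $\F$. Changing the section or the primitive replaces $u$ by $au+b$ in the first case, and by $au^{\pm1}$ in the second.
\end{proof}

\section{Turbulent foliations on compact complex surfaces}\label{S:turbulent}

\subsection{Definition}
Let $X$ be a compact complex surface and let $f:X\to B$ be a fibration over a curve, with general fiber of genus one. A smooth foliation on $X$ is \emph{turbulent}, with reference fibration $f$, if all but finitely many fibers of $f$ are everywhere transverse to it.

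\subsection{Transversely projective structures}

\begin{thm}\label{T:main}
Let $X$ be a compact complex surface, not necessarily K\"ahler, and let $\F$ be a smooth turbulent foliation on $X$ whose reference fibration has an $\F$-invariant fiber. Then $\F$ is transversely projective if, and only if, its pull-back to some finite \'etale covering of $X$ is defined by an additive or a multiplicative closed meromorphic $1$-form. The covering can then be chosen cyclic, of degree $1$, $2$, $3$, $4$ or $6$.
\end{thm}

\begin{proof}
Suppose that $\F$ is transversely projective, with developing map $D$ and monodromy $\rho$. Let $B^\circ$ be the set of regular values of $f$, let $X^\circ=f^{-1}(B^\circ)$, and fix a fiber $E=\C/\Lambda$ in $X^\circ$ transverse to $\F$. Let $H$ be the image of $\pi_1(E)$ in $\Aut(\Pj^1)$.

Since $X^\circ\to B^\circ$ is a $C^\infty$ fiber bundle, the image of $\pi_1(E)$ in $\pi_1(X^\circ)$ is the kernel of the map to $\pi_1(B^\circ)$. Since $X\setminus X^\circ$ is a proper analytic subset, $\pi_1(X^\circ)$ surjects onto $\pi_1(X)$. Therefore \emph{every $\rho(\gamma)$ normalizes $H$}, and in particular preserves the set of points fixed by $H$.

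Lift $\C\to E\subset X$ to $\widetilde X$ and compose with $D$. By transversality, this gives a local biholomorphism $g:\C\to\Pj^1$. By \eqref{E:equivariance}, for $\ell\in\Lambda$ we have $g(z+\ell)=h_\ell(g(z))$, where $h_\ell\in H$ is the image of $\ell\in\Lambda=\pi_1(E)$. Recall that the Schwarzian derivative
\[
   S(g)=\left(\frac{g''}{g'}\right)'-\frac12\left(\frac{g''}{g'}\right)^2
\]
of a local biholomorphism is holomorphic, and that two such maps have the same Schwarzian derivative exactly when they differ by a M\"obius transformation. Thus $S(g)$ is entire and $\Lambda$-periodic, hence constant. As $S(z)=0$ and $S(e^{cz})=-c^2/2$, we may normalize $D$ so that one of the following holds.
\begin{enumerate}
\item $g(z)=z$. Then $H$ is the group of translations by $\Lambda$, and it fixes only $\infty$. So each $\rho(\gamma)$ is an affine map $u\mapsto au+b$. It normalizes $H$, so $a\Lambda=\Lambda$, and $a$ lies in the automorphism group of the lattice, which is cyclic of order $2$, $4$ or $6$. Put $\eta=du$.
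\item $g(z)=e^{cz}$ with $c\ne0$. Then $H=\{u\mapsto e^{c\ell}u : \ell\in\Lambda\}$. This group is non-trivial, since $\Lambda$ has rank two, so it fixes exactly $0$ and $\infty$. Hence each $\rho(\gamma)$ has the form $u\mapsto au^{\pm1}$. Put $\eta=du/u$.
\end{enumerate}
In both cases $\rho(\gamma)^*\eta=\chi(\gamma)\,\eta$ for a character $\chi:\pi_1(X)\to\C^*$ of order $1$, $2$, $3$, $4$ or $6$. By \eqref{E:equivariance}, the form $D^*\eta$ descends to the cyclic covering $\widetilde X/\ker\chi$, where it defines the pull-back of $\F$. Because $D$ is a submersion, this form is additive in case (1) and multiplicative in case (2).

For the converse, note that a compact leaf which dominated $B$ would meet the invariant fiber. This is impossible, as that fiber is a union of leaves. So every compact leaf lies in one of the finitely many fibers not transverse to $\F$, and Proposition \ref{P:sufficient} applies.
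\end{proof}

The following example shows that coverings of degree $2$, $3$, $4$ and $6$ are all needed.

\begin{example}
Let $k\in\{2,3,4,6\}$, let $\zeta$ be a primitive $k$-th root of unity, and let $E=\C/\Lambda$ with $\zeta\Lambda=\Lambda$. Take an elliptic curve $A$, a point $\tau\in A$ of order $k$, and a non-constant meromorphic function $h_0$ on $A$ whose poles are simple and pairwise incongruent modulo $\langle\tau\rangle$. The function $h(w)=\sum_{j=0}^{k-1}\zeta^{-j}h_0(w+j\tau)$ has simple poles and satisfies $h(w+\tau)=\zeta h(w)$. So $\omega=dz+dh$ is an additive form on $E\times A$, and $\sigma(z,w)=(\zeta z,w+\tau)$ multiplies it by $\zeta$. On $X=(E\times A)/\langle\sigma\rangle$ we obtain a smooth turbulent foliation $\F$ with invariant fibers, which is transversely projective by Theorem \ref{T:main}.

Suppose that a closed meromorphic form $\omega'$ defines the pull-back of $\F$ to a finite \'etale covering $Y$. On a common finite covering, $\omega'/\omega$ is locally a function of the transverse coordinate, hence a holomorphic map to $\Pj^1$. It is constant, since otherwise every leaf would be compact. Thus $\omega$ is single-valued on $Y$, which means that $Y\to X$ factors through $E\times A$. Its degree is then a multiple of $k$.
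\end{example}

\section{Foliations on Hopf surfaces}\label{S:Hopf}

All we need to know about a Hopf surface is that it has a finite \'etale covering with fundamental group $\Z$, see \cite[Chapter V, Section 18]{BHPV}.

\begin{prop}[{\cite[Proposition 5.1]{FMP}}]
A smooth foliation with non-compact general leaf on a Hopf surface is transversely projective if, and only if, its pull-back to some finite \'etale covering is defined by an additive or a multiplicative closed meromorphic $1$-form.
\end{prop}

\begin{proof}
The condition is sufficient by Proposition \ref{P:sufficient}. For its necessity, pass to a finite covering whose fundamental group is generated by one element $\gamma$. Normalize $D$ so that $\rho(\gamma)$ is $u\mapsto u+1$ or $u\mapsto au$. Then $D^*(du)$, respectively $D^*(du/u)$, is $\gamma$-invariant and descends to the required form.
\end{proof}

\section{Fibrations}\label{S:fibrations}

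\subsection{Good and bad bases}
A fibration $f:X\to B$ of a compact surface is \emph{quasi-smooth} if $f^*b=n_bL_b$ for each $b\in B$, with $L_b$ a smooth connected curve. The multiplicities $n_b$ turn $B$ into an orbifold, called \emph{good} if it is covered, as an orbifold, by a Riemann surface. By the classical list of bad orbifolds \cite[Theorem 2.3]{Scott}, the base is good unless $B=\Pj^1$ and, in a suitable coordinate, $n_b=1$ for all $b\in\C^*$ while $n_0\ne n_\infty$.

\subsection{Quasi-smooth fibrations on K\"ahler surfaces}
The proof below uses the centrality of the fiber class of a circle bundle, as is customary for Seifert manifolds, see \cite[\S 3]{Scott}.

\begin{thm}[{\cite[Theorem 3.4]{FMP}}]
Every quasi-smooth fibration of a compact K\"ahler surface has good orbifold base.
\end{thm}

\begin{proof}
We may assume that $B=\Pj^1$ and that $f$ is a submersion over $\C^*$, and we must prove that $n_0=n_\infty$. Put $U=X\setminus L_\infty$ and $M=U\setminus L_0$. Let $\mu_0,\mu_\infty\in\pi_1(M)$ be meridians of $L_0$ and $L_\infty$.

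Choose concentric tubular neighborhoods $T',T$ of $L_0$, and $\varepsilon>0$, such that $T'\subset\{|f|<\varepsilon\}\subset T\subset U$. The inclusions $T'\subset T$ and $\{|f|<\varepsilon\}\subset U$ are homotopy equivalences, the second because $f$ is a fiber bundle over $\C^*$. They remain so when $L_0$ is deleted. It follows that $\pi_1(U)=\pi_1(T)=\pi_1(L_0)$ and $\pi_1(M)=\pi_1(T\setminus L_0)$. Since $T\setminus L_0$ deformation retracts onto an oriented circle bundle over $L_0$, we get a central extension
\[
   1\longrightarrow\langle\mu_0\rangle\longrightarrow\pi_1(M)\longrightarrow\pi_1(U)=\pi_1(L_0)\longrightarrow1 .
\]
By symmetry $\mu_\infty$ is also central in $\pi_1(M)$, so its image $\nu\in\pi_1(L_0)$ is central.

A K\"ahler form has positive integral over $L_\infty$. By Poincar\'e duality, some $2$-cycle transverse to $L_\infty$ meets it with intersection number $k\neq0$. Removing small discs around the intersection points shows that $k\nu=0$ in $H_1(U,\Z)=H_1(L_0,\Z)$. If $L_0$ has genus one, then $\pi_1(L_0)=H_1(L_0,\Z)$ is torsion free. In any other genus, $\pi_1(L_0)$ has trivial center. Either way $\nu$ is trivial, that is, $\mu_\infty\in\langle\mu_0\rangle$.

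The map $f_*:\pi_1(M)\to\pi_1(\C^*)=\Z$ sends $\mu_0$ to $n_0$ and $\mu_\infty$ to $-n_\infty$. Hence $n_0$ divides $n_\infty$. Exchanging $0$ and $\infty$, we conclude that $n_0=n_\infty$.
\end{proof}

\end{document}
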